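# The ultrafine splitting of heavy quarkonium with complete N⁴LL accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperfine splitting of P-wave heavy quarkonium is known at order $m\alpha_s^6$, but only part of the accompanying series $m\alpha_s^6(\alpha_s\ln\alpha_s)^j$ has been summed. We sum all of it. The main new ingredient is the one-loop anomalous dimension of the $1/m^4$ spin-spin contact potential, which we obtain from the two-particle cut of the quark-antiquark amplitude. We also compute the ultrasoft running. The result holds for any principal quantum number and for equal or unequal masses. To our knowledge, it is the first quantity in the quarkonium spectrum known with complete N⁴LL accuracy.

PACS numbers: 12.38.Cy, 12.38.Bx, 12.39.Hg, 11.10.St

---

The levels of a weakly coupled quarkonium depend on a hard scale $m$, a soft scale $mv$ and an ultrasoft scale $mv^2$, with $v\sim\alpha\equiv\alpha_s$. Logarithms of their ratios can be summed with the renormalization group (RG) of potential NRQCD (pNRQCD) [1, 2]. We call the terms $m\alpha^{2+N}(\alpha\ln\alpha)^j$ N$^N$LL.

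Ref. [1] reviews the NNLL spectrum [3] and the S-wave hyperfine splitting at N³LL [4]. Since then, N³LL accuracy has been reached for all states with $l\neq0$ [5] and in part for S waves [6], and the two-loop Hamiltonian has been computed [7]. Most recently, Escario, Maier, Peset and Pineda [8] obtained the P-wave hyperfine, or ultrafine, splitting at N⁴LO. They included the N⁴LL logarithms carried by the bilinear NRQCD operators, and left open those of the dimension-eight four-fermion operators and of the ultrasoft scale. Here we compute both.

The observable is
$$
\Delta=E(n^1P_1)-\frac19\sum_J(2J+1)E(n^3P_J)=-4\langle U\rangle,\qquad U\equiv\frac1{12}{\rm Tr}_{\rm spin}(\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2\,V),\tag{1}
$$
where $V$ is the interaction, including its iterations. For $m_1\ne m_2$ the energies in (1) are diagonal matrix elements in the $LS$ basis. We assume $m_1\sim m_2\sim\nu_h$, $mv^2\gg\Lambda_{\rm QCD}$ and $n_f$ massless flavors. With $m_r$ the reduced mass and $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$, we write
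$$
\rho=\frac{m_r^2}{m_1m_2},\quad z=\Big[\frac{\alpha(\nu)}{\alpha(\nu_h)}\Big]^{1/\beta_0},\quad c\equiv c_F=z^{-C_A},\quad\kappa=c-1,\quad\eta=\frac{c^2-1}2 .
$$

In pNRQCD the pair is a color singlet or octet, with Hamiltonian $h_s$ or $h_o$. Let $\mathbf k=\mathbf p'-\mathbf p$. Up to terms that act only on S waves, the traced singlet potential is
$$
\tilde U=\frac{2\pi C_F}{3m_1m_2}\Big[D(k)-\frac{\pi\alpha^2k}{16m_r}D_3+\frac{\mathbf p\cdot\mathbf p'}{4m_r^2}D_P\Big].\tag{2}
$$
We have removed the tree-level $1/m^4$ terms that vanish at $p^2=p'^2$ by a unitary transformation, which only changes $D_3$. The first coefficient is known (Eqs. (3.17) and (3.18) of [8]):
$$
\begin{aligned}
k\frac{dD}{dk}&=\frac{\alpha^2}{\pi}c_F^{(1)}c_F^{(2)}\Big(\gamma_1+\frac\alpha\pi\gamma_2\Big)\Big|_{\nu=k},\qquad\gamma_1=\frac74C_A-\frac{\beta_0}2,\\
\gamma_2&=-\frac1{54}\big[(1+9\pi^2)C_A^2-(40C_A+27C_F)T_Fn_f+40T_F^2n_f^2\big].
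\end{aligned}\tag{3}
$$

The dimension-eight four-fermion operators enter only through $D_P$. One-loop matching to NRQCD at a scale $\nu$ gives
$$
D_P(\nu)+\frac{\alpha^2}{4\pi}\Gamma\ln\frac k\nu+\Gamma_{us}\ln\frac{\nu_{us}}\nu+\text{non-logarithmic terms}.
$$
Here $D_P(\nu)$ is the tree-level combination of bilinear and four-fermion coefficients, and $\Gamma_{us}$ is the ultrasoft anomalous dimension. The potential does not depend on $\nu$ [1], so
$$
\nu\frac{dD_P}{d\nu}=\frac{\alpha^2}{4\pi}\Gamma+\Gamma_{us}.\tag{4}
$$
We therefore need not renormalize the four-fermion operators one by one. Since $\Gamma$ multiplies $\ln k$, it is fixed by the cut in $t=-k^2$, that is, by on-shell tree amplitudes. This use of cuts follows Ref. [10].

We first need the two-gluon amplitude of a heavy quark with arbitrary Wilson coefficients. The spin-dependent $1/m^3$ Lagrangian is [11]
$$
\begin{aligned}
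\frac1{8m^3}\psi^\dagger\big[&c_{W_1}\{\mathbf D^2,\boldsymbol\sigma\!\cdot\! g\mathbf B\}-2c_{W_2}D^i\boldsymbol\sigma\!\cdot\! g\mathbf B\,D^i+c_{p'p}(\boldsymbol\sigma\!\cdot\!\mathbf D\,g\mathbf B\!\cdot\!\mathbf D+\mathbf D\!\cdot\! g\mathbf B\,\boldsymbol\sigma\!\cdot\!\mathbf D)\\
&+ic_{B_1}g^2\boldsymbol\sigma\!\cdot\!(\mathbf B\times\mathbf B-\mathbf E\times\mathbf E)-ic_{B_2}g^2\boldsymbol\sigma\!\cdot\!(\mathbf E\times\mathbf E)\big]\psi .
\end{aligned}
$$
Reparametrization invariance gives $c_{W_2}=c_{W_1}-1$, $c_{p'p}=\kappa$ and the spin-orbit coefficient $c_S=2c-1$.

We compare this with a Dirac fermion of anomalous chromomagnetic moment $\kappa$. Eliminating its lower components gives the $1/m^3$ terms
$$
\frac1{8m^3}\Big[Q^4-c^2(\boldsymbol\sigma\!\cdot\! g\mathbf E)^2-\frac\kappa2\{Q,\{Q,\boldsymbol\sigma\!\cdot\! g\mathbf B\}\}\Big],\qquad Q=-i\boldsymbol\sigma\!\cdot\!\mathbf D .
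$$
These correspond to $c_{W_1}=(1+c)/2$, $c_{B_1}=c$ and $c_{B_2}=c\kappa$. On-shell gluons obey $\mathbf D^2\mathbf B=D_0^2\mathbf B-2ig(\mathbf B\times\mathbf B-\mathbf E\times\mathbf E)$, so they see $c_{W_1}$ only through $\bar c_{B_1}=c_{B_1}-2c_{W_1}$, as found in [12]. The general spin-dependent amplitude is thus that of the Dirac–Pauli fermion plus that of
$$
\delta\mathcal L=\frac{ig^2}{8m^3}\psi^\dagger\boldsymbol\sigma\!\cdot\!(b_B\,\mathbf B\times\mathbf B+b_E\,\mathbf E\times\mathbf E)\psi,\qquad b_B=\bar c_{B_1}+1,\quad b_E=c\kappa-c_{B_2}-b_B.\tag{5}
$$

Let the fermion absorb gluons $(q_1,\epsilon_1,a)$ and $(q_2,\epsilon_2,b)$, with $q=q_1+q_2$. With the sign convention of a potential, the coefficient of $g^2T^bT^a$ is
$$
K=\bar u'\Big\{\mathcal V_2\frac{\not p+\not q_1+m}{2p\cdot q_1}\mathcal V_1-\frac{\epsilon_1\!\cdot\!\epsilon_2}{t}\Big(1+\frac{\kappa\not q}{2m}\Big)(\not q_1-\not q_2)+\frac\kappa{4m}[\not\epsilon_1,\not\epsilon_2]\Big\}u,
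$$
where $\mathcal V_i=(1+\kappa\not q_i/2m)\not\epsilon_i$. We use the frame $q_{1,2}=\omega(1,\pm\mathbf n)$, $(p+p')/2=(0,\mathbf P)$, with transverse polarizations. Define $d=\omega+P_n$ and
$$
s=\boldsymbol\epsilon_1\!\cdot\!\boldsymbol\epsilon_2,\qquad w=\mathbf n\!\cdot\!(\boldsymbol\epsilon_1\times\boldsymbol\epsilon_2),\qquad\chi^{ij}=\epsilon_1^i\epsilon_2^j+\epsilon_1^j\epsilon_2^i-s(\delta^{ij}-n^in^j).
$$
The Dirac equation reduces all bilinears to $S=\bar u'u$, $\Pi=\bar u'\gamma_5u$ and $\mathbf J=\bar u'\boldsymbol\gamma u$, with $\mathbf P\cdot\mathbf J=-mS$. The identities needed are
$$
\omega u'^\dagger\boldsymbol\gamma u=m\mathbf J-\mathbf PS,\quad\omega u'^\dagger\boldsymbol\Sigma u=-i\mathbf P\times\mathbf J,\quad\omega u'^\dagger\gamma_5u=m\Pi,\quad\omega\bar u'\boldsymbol\Sigma u=-\mathbf P\,\Pi .
$$
They give
$$
\begin{aligned}
-2\omega K&=\frac1d\Big(N_0+\frac\kappa mN_1+\frac{\kappa^2\omega}{2m^2}N_2\Big)+c\,sJ_n-\frac{\kappa P_n}m(sS+iw\Pi),\\
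N_0&=P\chi J-m(sS-iw\Pi)-d\,sJ_n,\\
N_1&=m\,P\chi J-S\,P\chi P+s[d^2S-m(d+\omega)J_n]+iw\Pi(d^2+m^2),\\
N_2&=d\,P\chi J-J_n\,P\chi P+s(mdS-m^2J_n)+imd\,w\Pi .
\end{aligned}\tag{6}
$$

To pass to Pauli matrices, put $M^2=m^2-\omega^2$, $\mathbf P=iM\mathbf e$, $x=\mathbf n\cdot\mathbf e$, $\tau=\omega/M$ and $\mu=\sqrt{1+\tau^2}$. The two heavy lines have $\omega_2=-\omega_1$ and unit vectors with $\mathbf e_1\cdot\mathbf e_2=y$. Let $\mathbf N$ be normal to both, and $\mathbf f=\mathbf N\times\mathbf e$. In the Breit frame of each line,
$$
S=2M,\qquad i\Pi=-2\omega\sigma_k,\qquad\mathbf J=2im\,\mathbf e+2\omega\,\mathbf j,\qquad\mathbf j=\sigma_N\mathbf f-\sigma_\parallel\mathbf N .
$$
The spin components $\sigma_\parallel,\sigma_N,\sigma_k$ point along $\mathbf p+\mathbf p'$, $\mathbf p'\times\mathbf p$ and $\mathbf k$. With $A=e\chi j$ and $B=(e\chi e)j_n/x$, the spin-dependent part of $F\equiv\omega K/M$ is
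$$
\frac{\tau}{\tau+ix}\Big[c\mu\,w\sigma_k-icA+\eta\tau\,sj_n-\frac{\kappa^2\tau}{2\mu^2}xB\Big]+\tau^2\Big[\frac\eta\mu w\sigma_k-\frac{i\kappa^2}{2\mu^2}A\Big].\tag{7}
$$
We split $F$ into parts $F_\pm$, even and odd under exchange of the gluons, and add the vertex (5). Keeping only the leading spin-independent term,
$$
\begin{aligned}
F_-&=-\frac1x\big[i(s+e\chi e)+c\tau(iw\sigma_k+A)\big]+\tau^3F_3,\\
F_+&=\tau^2\Big[-\frac{i\eta}xsj_n+\Big(\frac c{x^2}+\eta\Big)w\sigma_k-\frac{ic}{x^2}A-\frac{i\kappa^2}2(A-B)\Big],\\
F_3&=\frac\eta{x^2}sj_n+ic\Big(\frac1{x^3}-\frac1{2x}\Big)w\sigma_k+\frac c{x^3}A-\frac{\kappa^2}{2x}B\\
&\quad+\frac{b_B-b_E}4(sj_n+ixw\sigma_k)+\frac{b_B+b_E}4\,x(A-B).
\end{aligned}\tag{8}
$$

We now sew the two lines. Write the amplitude as $-\int dt'\varrho(t')/(t'-t)$, so that a term of $2\varrho$ rational in $t$ is a coefficient of $\ln k$. Two-body phase space and the singlet color factors give
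$$
2\varrho=\frac{\alpha^2C_F}{k^2}\frac{M_1M_2}{E_1E_2}\Big[C_A\langle F_-^{(1)}F_-^{(2)}\rangle+(4C_F-C_A)\langle F_+^{(1)}F_+^{(2)}\rangle\Big].\tag{9}
$$
The $E_i$ are center-of-mass energies, and the brackets denote an average over $\mathbf n$ and a sum over polarizations. The only nonzero polarization sums are $\sum s^2=\sum w^2=2$ and
$$
\sum(a\chi b)(a'\chi b')=2\big[(a\!\cdot\!a')(b\!\cdot\!b')+(a\!\cdot\!b')(b\!\cdot\!a')-(a\!\cdot\!b)(a'\!\cdot\!b')\big],
$$
with all vectors projected transverse to $\mathbf n$.

The angular integral has two regions. The region $x\sim\tau$ yields odd powers of $1/m$. It contains $D_3$ and the iteration of tree-level potentials. The region $x\sim1$ yields the even powers, which belong entirely to the potential. There we use (8) and take finite parts, $\langle x^{2j}\rangle=1/(2j+1)$ for every integer $j$.

Write the coefficient of $\ln k$ in $\tilde U$ as $\alpha^2C_F\mathcal T/(12m_1m_2)$. By (2), $\Gamma$ is the coefficient of $\xi=-k^2/4m_r^2$ in $\mathcal T$ at fixed $p^2$. With $\bar v=|\mathbf p+\mathbf p'|/2m_r$, this amounts to
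$$
2(y-1)\simeq\bar v^2\to\xi,\qquad\tau_1^2+\tau_2^2\to(1-2\rho)\xi,\qquad\tau_1\tau_2\to-\rho\,\xi .
$$
The common factor $\tau_1\tau_2M_1M_2/(k^2E_1E_2)=1/4E_1E_2$ depends only on $p^2$. There are four gluonic contributions to $\mathcal T$.

(i) *Velocity dependence of the leading terms.* Let $\ell=\arccos y/\sqrt{1-y^2}$. The required averages are
$$
\langle1/x_1x_2\rangle=\langle n_N^2/x_1x_2\rangle=-\ell,\qquad\langle x_1/x_2\rangle=y,\qquad\langle x_1x_2\rangle=y/3 .
$$
The spin-independent part of $\langle F_-F_-\rangle$ is then $4y^2\ell+10y/3$. In units of $c^2\tau_1\tau_2$, the spin-spin parts are
$$
\sigma_\parallel\sigma_\parallel:\ -\tfrac43,\qquad\sigma_N\sigma_N:\ \tfrac23y-2(2y^2-1)\ell,\qquad\sigma_k\sigma_k:\ 2\ell .\tag{10}
$$
Their sum contributes $-C_Ac^2(\frac23+\frac{11}3\bar v^2)$.

(ii) *Wigner rotation.* At lowest order in $\bar v$, the part of $\langle F_-F_-\rangle$ with at most one spin is $\frac{22}3+\frac{16}3\sum_i ick\bar v\,\sigma_N^{(i)}/2m_i$. Boosting to the center-of-mass frame turns the unit matrix of line $i$ into $1-ikm_r\bar v\,\sigma_N^{(i)}/4m_i^2$. The resulting $\sigma_N\sigma_N$ terms contribute $C_A(\frac83c-\frac{11}6\rho)\bar v^2$.

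(iii) *The term $F_3$.* Here and in (iv) we may set $y=1$. The spin trace and polarization sum then give
$$
j_nj_n\to1-x^2,\quad AA\to2(1-x^4),\quad AB\to-2(1-x^2)^2,\quad BB\to2(1-x^2)^3/x^2 .
$$
The contribution is $C_A\,cX(\tau_1^2+\tau_2^2)$. Listing the $w$, $A$, $B$ and contact terms in turn,
$$
X=\frac c3+\frac{8c}3+\frac{8\kappa^2}3-\frac{b_B+7b_E}6=\bar c_{B_1}+\frac76c_{B_2}+\frac32c^2-\frac76c+\frac{11}3 .\tag{11}
$$

(iv) *The term $F_+F_+$.* It contributes $(4C_F-C_A)Y\tau_1\tau_2$. Listing the $s$, $w$ and $\chi$ terms in turn,
$$
\begin{aligned}
Y&=4\eta^2+\big(2\eta^2-4c\eta-\tfrac23c^2\big)+\big(\tfrac83c^2+8c\kappa^2+\tfrac23\kappa^4\big)\\
&=\tfrac16\big(13c^4+20c^3-78c^2+44c+13\big).
\end{aligned}\tag{12}
$$

The cut through light quarks has a vector and an axial part. The vector part is one-gluon exchange with a vacuum polarization insertion. Let the magnetic form factor be $c+r_M\tau^2$. Steps (i) and (ii), applied to one-gluon exchange, give
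$$
\tilde U_{\rm tree}=\frac{\pi\alpha C_F}{3m_1m_2}\big[2c^2+\Gamma_0\,\xi+O(p^2)\big],\qquad\Gamma_0=\frac{c\kappa}2+\frac\rho4+2(1-2\rho)\,c\,r_M .\tag{13}
$$
The vector part of $\mathcal T$ is $\frac83T_Fn_f$ times this bracket.

The bilinear operators give $r_M=c_{W_1}-(1+c)/2$. The $1/m^3$ heavy-light operators enter only through their projection on the octet vector current, so they act as a shift $\delta r_M$. Closing their quark loop on a single gluon adds $\frac{2\alpha}{3\pi}T_Fn_f\,\delta r_M$ to $\nu\,dc_{W_1}/d\nu$. In the basis of Ref. [13], Eq. (45) there gives this term as $-\frac{8\alpha}{3\pi}T_Fn_f(d_6^{hl}-d_8^{hl}+2d_{10}^{hl})$. Hence
$$
r_M=4\bar d_8^{hl}-\bar d_{10}^{hl}-\frac{1+c}2,\qquad\bar d_8^{hl}=d_6^{hl}+d_8^{hl},\quad\bar d_{10}^{hl}=8d_6^{hl}+8d_{10}^{hl}-c_{W_1}.\tag{14}
$$

The axial part comes from the octet and singlet operators $(g^2c_{2,4}^{hl}/8m^2)\,\bar Q\gamma^\mu\gamma_5Q\;\bar q\gamma_\mu\gamma_5q$ [14]. For massless quarks the axial and vector spectral functions coincide. We therefore replace $c\tau\mathbf j$ by $t\,c_{2,4}^{hl}\boldsymbol\sigma_\perp/8m^2$, with $\boldsymbol\sigma_\perp$ transverse to $\mathbf k$. The antiquark coupling has the opposite sign, because the axial current has the opposite charge conjugation. The color factor $C_FT_F$ becomes $-C_FT_F$ for the octet and $-N_c$ for the singlet.

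Adding all contributions, we obtain
$$
\boxed{\begin{aligned}
\Gamma={}&C_A\Big[\frac{8c-11c^2}3-\frac{11}6\rho+(1-2\rho)\,cX\Big]-(4C_F-C_A)\,\rho\,Y\\
&+\frac83T_Fn_f\,\Gamma_0+\frac43n_f\,\rho\Big[T_F(c_2^{hl})^2+\frac{N_c}{C_F}(c_4^{hl})^2\Big].
\end{aligned}}\tag{15}
$$
At $\nu=\nu_h$ we have $c=1$ and $\bar c_{B_1}=\bar d_{10}^{hl}=-1$, and the other coefficients vanish. Then
$$
\Gamma(\nu_h)=2C_A(1-2\rho)-\rho\Big(8C_F+\frac{\beta_0}2\Big),\qquad D_P(\nu_h)=\frac\rho4\,\alpha(\nu_h).\tag{16}
$$

The same amplitude gives $D_3$ in the basis (2). This potential is velocity independent [8], so we can evaluate the region $x\sim\tau$ at $y=1$. The uncrossed and crossed color orderings enter (9) with weights $2C_F^2$ and $2C_F^2-C_FC_A$. With $\zeta=\eta-\kappa^2$, the residues of the poles of (7) give, respectively,
$$
\frac{\pi\tau_1\tau_2}{\tau_2-\tau_1}\Big\{c(c+\eta)(\tau_1^2+\tau_2^2)+\big[\kappa^2(c^2+1)-2c\zeta\big]\tau_1\tau_2\Big\},\qquad\pi\tau_1\tau_2(\tau_2-\tau_1)\,c\zeta .
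$$
A term $\omega$ in $2\varrho$ corresponds to $\pi k/4$ in the amplitude.

From this we subtract the iteration of
$$
\frac{C_F\alpha}{r^3}\big(\lambda_1\mathbf L\!\cdot\!\boldsymbol\sigma_1+\lambda_2\mathbf L\!\cdot\!\boldsymbol\sigma_2+\lambda_TS_{12}\big),\qquad\lambda_i=\frac{c_S}{4m_i^2}+\frac c{2m_1m_2},\quad\lambda_T=\frac{c^2}{4m_1m_2},\tag{17}
$$
where $S_{12}=3\,\boldsymbol\sigma_1\!\cdot\!\hat{\mathbf r}\,\boldsymbol\sigma_2\!\cdot\!\hat{\mathbf r}-\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2$. All other traced iterations contain a delta potential and have no cut in $t$. On the cut at $y=1$, the loop momentum obeys $\mathbf l\cdot\mathbf p=0$ and $\mathbf l^2=-p^2$. The propagator is then $4m_r/k^2$, the traced numerator is $k^4(\lambda_1\lambda_2+2\lambda_T^2)/24$, and the remaining integral is $(4\pi C_F\alpha)^2/8k$. After the subtraction,
$$
D_3=C_F\Big[c(5c-3)-\frac\rho2\Big]+\frac{C_A}4\,c(c-1)(c-3).\tag{18}
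$$

We turn to the ultrasoft running. The singlet couples to the octet through $\mathbf r\cdot g\mathbf E$ and $\boldsymbol\mu\cdot g\mathbf B$, with $\boldsymbol\mu=c(\nu_{us})(\boldsymbol\sigma_1/2m_1-\boldsymbol\sigma_2/2m_2)$. The electric self-energy is $O(m\alpha^5)$, so we need terms of relative order $v^2$ that contain both spins.

A vertex with one spin costs at least a factor $v$, and only $\boldsymbol\mu\cdot g\mathbf B$ costs no more. A vertex with both spins requires a soft gluon exchange and costs $\alpha v^2$. Two possibilities remain: two magnetic vertices, or two electric vertices with one insertion of a $1/m^2$ potential. The free electric and magnetic correlators are equal, and both cases are contained in [15, 16]
$$
\nu_{us}\frac{dV_s}{d\nu_{us}}=-\frac{2C_F\alpha(\nu_{us})}{3\pi}\big[r^i(h_o-E)^3r^i+\mu^i(h_o-E)^3\mu^i\big].\tag{19}
$$

In the electric term, the spin trace removes the spin-orbit and tensor insertions. The singlet delta potential does not act on P waves. What survives is the octet potential $(2\pi/3m_1m_2)D_o\,\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2\,\delta^3(\mathbf r)$.

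At order $1/m^2$, the logarithms found above come only from $F_-F_-$ and the quark loop. Both have the color structure of one-gluon exchange, so the octet runs with the same function $D$ as the singlet:
$$
D_o=\Big(C_F-\frac{C_A}2\Big)D+\frac34T_F\,\delta_a\,\alpha(\nu_h),\qquad D=\alpha(\nu_h)\Big[1-2\gamma_1\frac{z^b-1}b\Big].\tag{20}
$$
Here $b=\beta_0-2C_A$. The term with $\delta_a$ is annihilation into one gluon: $\delta_a=1$ for equal flavors and $0$ otherwise.

For a P wave, $\mathbf r\psi$ vanishes quadratically at the origin, while $(h_o-E)\mathbf r\psi\to-\nabla\psi(0)/m_r$. Only the insertion in the middle factor of $(h_o-E)^3$ contributes, and it gives
$$
\Gamma_{us}=-\frac{8\alpha(\nu_{us})}{3\pi}D_o .\tag{21}
$$

In the magnetic term, $h_o-h_s=\delta V=C_A\alpha/2r$, and therefore
$$
\langle(h_o-E)^3\rangle=\langle\delta V^3\rangle+\frac{\langle(\nabla\delta V)^2\rangle}{2m_r}.
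$$
This is finite for $l\ge1$. It has no term linear in $\delta V$, so it does not feed $D_P$. We integrate (19) from $\nu$ to $\nu_{us}$ using $\nu\,dc^2/d\nu=C_A\alpha c^2/\pi$. The Coulomb values of $\langle r^{-3}\rangle$ and $\langle r^{-4}\rangle$ then give, for any $l\geq1$,
$$
\Delta_M=\frac{C_AC_F^4\alpha^6m_r^3\,[c^2(\nu)-c^2(\nu_{us})]}{3m_1m_2\,n^3\,l(l+1)(2l+1)}\Big[C_A+2C_F\frac{3n^2-l(l+1)}{n^2(2l-1)(2l+3)}\Big].\tag{22}
$$

It remains to consider the potential running, which is essential for S waves [1, 4]. To compete with (4), a potential loop would have to diverge at order $\alpha^2/m^4$. At order $\alpha^2$ it joins two tree-level potentials. These carry even powers of $1/m$ and the propagator an odd power, so no such term exists. The three anomalous dimensions in (15), (21) and (22) therefore exhaust the running left open in [8].

We can now solve the RG equations. We integrate (4) from $\nu_h$ to $\nu\sim m_r\alpha$. We then integrate (21) at fixed $D_o(\nu)$ down to $\nu_{us}\sim\nu^2/m_r$, the correlation of scales introduced in [9]:
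$$
\begin{aligned}
D_P(\nu,\nu_{us})={}&\alpha(\nu_h)\Big\{\frac\rho4-\frac12\int_1^zdz'\,z'^{\beta_0-1}\Gamma(z')+4T_F\delta_a\ln z\\
&+\frac{16}3\Big(C_F-\frac{C_A}2\Big)\Big[\ln z-\frac{2\gamma_1}b\Big(\frac{z^b-1}b-\ln z\Big)\Big]\Big\}+\frac{16D_o(\nu)}{3\beta_0}\ln\frac{\alpha(\nu_{us})}{\alpha(\nu)} .
\end{aligned}\tag{23}
$$
Every coefficient in $\Gamma$ is known with leading-log accuracy. For $c_{2,4}^{hl}$ see Eq. (36) of [14]. For $\bar c_{B_1}$, $c_{B_2}$, $\bar d_8^{hl}$ and $\bar d_{10}^{hl}$ see Eqs. (51)–(56) of [13], solved for $n_f=4$ in Eqs. (65)–(70) there. They are finite sums of powers of $z$, so the integral in (23) is elementary.

Only standard Coulomb perturbation theory is left. The contact term needs $|\nabla\psi(0)|^2=(n^2-1)(m_rC_F\alpha)^5/3\pi n^5$. The second-order insertion of (17) needs the radial sums $R_{l'}=n^3\langle r^{-3}(E-h_{l'})'^{-1}r^{-3}\rangle$. In Coulomb units,
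$$
R_1=-\frac{227}{540}-\frac1{6n}+\frac1{5n^2},\qquad R_3=-\frac2{27}+\frac7{135n^2}.
$$
The first follows from $2/r^3=1/r^2+[h_1,\partial_r]$. The second follows from $(E-h_3)[u'/18+(1/90-5/18r)u]=u/r^3$, with $u$ the reduced radial function.

In position space, the term $D(k)$ is $-C_F/(6m_1m_2r^3)$ times (3) evaluated at $k=e^{1-\gamma_E}/r$. Averaging it with the eigenfunctions of the one-loop static potential gives a relative correction $\alpha K_n/\pi$, with
$$
\begin{aligned}
K_n={}&\frac34a_1+\Big(\frac52\beta_0-C_A\Big)\ln\frac{n\nu}{2m_rC_F\alpha}+\beta_0\Big[\frac{H_{n+1}}2+\frac23-n\Psi'(n+2)\Big]\\
&+(C_A-\beta_0)\Big[H_{n+1}-\frac{13}{12}-\frac3{2n}\Big].
\end{aligned}
$$
Here $a_1=(31C_A-20T_Fn_f)/9$, $H_n$ is the harmonic number and $\Psi'$ is the trigamma function.

The results are the following.

- The ultrafine splitting with complete N⁴LL accuracy is
$$
\boxed{\begin{aligned}
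\Delta=\frac{C_F^4\alpha^3m_r^3}{n^3m_1m_2}\Big\{&\frac{2\alpha^2}{9\pi}c_F^{(1)}c_F^{(2)}\Big[\gamma_1+\frac\alpha\pi(\gamma_2+\gamma_1K_n)\Big]-\frac{C_F\alpha^3}{45}\Big(3-\frac2{n^2}\Big)D_3\\
&-C_F^2\alpha^3\Big[\frac{2cc_S+\rho}3R_1+\frac{\rho\,c^4}{10}(2R_1+3R_3)\Big]\\
&-\frac29C_F^2\alpha^2\Big(1-\frac1{n^2}\Big)D_P(\nu,\nu_{us})\Big\}+\Delta_M\big|_{l=1}.
\end{aligned}}\tag{24}
$$
Here $\alpha=\alpha(\nu)$. The $c_F^{(i)}$ in the first term are needed at next-to-leading log, as given in Eq. (3.19) of [8]. The neglected terms are $O(m\alpha^7(\alpha\ln\alpha)^j)$.

- For $l\ge2$ there is no contact term. Equation (22) is then all that must be added to the potentials of [8] to reach N⁴LL accuracy in the hyperfine splitting.

- The $m\alpha^7\ln\alpha$ term of $\Delta$ is now fully determined. In particular,
$$
D_P=\frac{\rho\,\alpha}4+\frac{\alpha^2}\pi\Big\{\Big[\frac{C_A}2(1-2\rho)-2C_F\rho\Big]\ln\frac\nu{\nu_h}-\Big[\frac83C_F-\frac43C_A+2T_F\delta_a\Big]\ln\frac{\nu_{us}}{\nu_h}\Big\}+\dots
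$$
For equal flavors, $N_c=3$ and $\nu/\nu_h\sim\nu_{us}/\nu\sim\alpha$, the last line of (24) contributes
$$
\frac{mC_F^4\alpha^7}{8\pi n^3}\ln\frac1\alpha\,\Big[\frac{23}{10}-\frac8{15n^2}-\frac{296}{729}\Big(1-\frac1{n^2}\Big)\Big].\tag{25}
$$

Let us compare with earlier work. The first two lines of (24) and the one-gluon-exchange part of $D_P$ are the contributions treated in [8], written in our basis. The magnetic mechanism behind (22) was used for S waves in [16], whose Eq. (34) is the $V_o\,\delta V^2$ part of (19). Equation (21) is the real counterpart of the mixing of octet S-wave and singlet P-wave operators found for decays in [17]. What is new is the anomalous dimension (15), the solution (23), and the evaluation of the ultrasoft logarithms of $\Delta$.

We know of no independent computation of (15), but its ingredients pass several tests.

- The $\xi^0$ term of $\mathcal T$ is $8c^2\gamma_1$, in agreement with (3). The spin-independent part of (9) gives the gluonic part of $\beta_0$.
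- Up to local terms, (10) is the one-gluon structure times $\frac{22}3-4+4(y\ell-1)$. For every $y$, this is what the running of $\alpha$ and $c^2$ and the cusp anomalous dimension require.
- The non-Abelian part of (18) agrees with Eq. (3.25) of [8] for arbitrary $c$. This confirms the correction made there to the earlier $c_Fc_S$ term.
- For $C_F=c=1$, $C_A=n_f=0$ and $\rho=1/4$, Eq. (24) gives at lowest order $m\alpha^6\big(\frac{137}{5400n^3}+\frac1{60n^4}-\frac1{120n^5}\big)$, the positronium result [18].
- The gauge-dependent coefficients in (14) combine into the gauge-independent $\bar d_8^{hl}$ and $\bar d_{10}^{hl}$ of [13].

The new logarithms need not be small. For $n=2$ and $n_f=3$, Eq. (25) is $\frac{905}{81}\alpha^2\ln(1/\alpha)$ times the leading $m\alpha^5$ term. They should therefore be included in weak-coupling analyses of the $h_b$ and $h_c$ masses, and in any determination of $\alpha_s$ from $\Delta$. Whether the ultrasoft scale of these states is perturbative is a separate question, which we have not addressed. If it is not, (22) and the last term of (23) must be replaced by nonperturbative quantities, while the running from $m$ to $mv$ is unchanged.

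**References**

[1] A. Pineda, *The renormalization group in non-relativistic theories*, hep-ph/0408199.

[2] A. Pineda and J. Soto, hep-ph/9707481; N. Brambilla, A. Pineda, J. Soto and A. Vairo, Nucl. Phys. B 566 (2000) 275.

[3] A. Pineda, Phys. Rev. D 65 (2002) 074007; A. H. Hoang and I. W. Stewart, Phys. Rev. D 67 (2003) 114020.

[4] B. A. Kniehl, A. A. Penin, A. Pineda, V. A. Smirnov and M. Steinhauser, hep-ph/0312086; A. A. Penin, A. Pineda, V. A. Smirnov and M. Steinhauser, hep-ph/0403080.

[5] C. Peset, A. Pineda and J. Segovia, arXiv:1809.09124.

[6] C. Anzai, D. Moreno and A. Pineda, arXiv:1810.11031.

[7] G. Mishima, Y. Sumino and H. Takaura, arXiv:2407.00723; Y. Sumino and T. Ueda, arXiv:2604.23303.

[8] J. M. Escario, A. Maier, C. Peset and A. Pineda, arXiv:2603.08846.

[9] M. E. Luke, A. V. Manohar and I. Z. Rothstein, Phys. Rev. D 61 (2000) 074025.

[10] G. Feinberg and J. Sucher, Phys. Rev. D 38 (1988) 3763; S. Caron-Huot and M. Wilhelm, JHEP 12 (2016) 010.

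[11] A. V. Manohar, Phys. Rev. D 56 (1997) 230.

[12] X. Lobregat, D. Moreno and R. Petrossian-Byrne, arXiv:1802.07767.

[13] D. Moreno, arXiv:1806.09323.

[14] C. Bauer and A. V. Manohar, hep-ph/9708306.

[15] A. Pineda, arXiv:1101.3269.

[16] A. A. Penin, A. Pineda, V. A. Smirnov and M. Steinhauser, hep-ph/0406175.

[17] G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D 51 (1995) 1125.

[18] I. B. Khriplovich, A. I. Milstein and A. S. Yelkhovsky, Phys. Rev. Lett. 71 (1993) 4323.
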